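\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The 1D cell polarisation model: short proofs of blow-up and of the convergence rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a drift-diffusion equation on the half-line whose drift is the boundary value of the density. Lepoutre, Meunier and Muller proved blow-up for mass $M>1$, and obtained rates of convergence to a self similar profile for $M<1$ and to a steady state for $M=1$. We give elementary proofs in the three regimes, valid for all weak solutions. They use an exponential moment, the scaling of the equation and the entropy of the tail function. Heat equation barriers, logarithmic Sobolev inequalities and optimal transport are not needed. The resulting bounds are also sharper. For $M<1$ we correct the exponent stated in the original preprint and find the optimal ones.
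\end{abstract}

\section{Introduction}

This paper deals with the long time behaviour of the non-local problem
\begin{equation}\label{main}
\left\{
\begin{aligned}
\partial_t n(t,x)&=\partial_{xx}n(t,x)+n(t,0)\,\partial_x n(t,x), \quad x>0,\\
\partial_x n(t,0)&=-n(t,0)^2,\\
n(0,x)&=n^0(x)\geq 0 .
\end{aligned}
\right.
\end{equation}
No flux crosses the boundary, so the mass $M=\int n>0$ is constant. Here and below, integrals without bounds are taken in space over $\R_+$. The first two moments and the relative entropy are denoted by
\[
J(t)=\int x\,n,\qquad J_2(t)=\int x^2 n,\qquad H(n|\nu)=\int n\log\frac n\nu .
\]

The unknown is a density of markers in a cell whose membrane lies at $x=0$. The markers diffuse, and those located at the membrane set the speed at which the others are carried towards it. Blow-up is interpreted as polarisation of the cell. The mathematical study began in \cite{CMV,CHMV}, where blow-up was shown for $M>1$ and non-increasing data, and where the following was obtained.

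\begin{theorem}[\cite{CHMV}]\label{th:exist}
If $M\leq1$, $J(0)<\infty$ and $\int n^0(\log n^0)_+<\infty$, then \eqref{main} has a global weak solution, for which $\int(\partial_xn)^2/n$ is integrable on bounded time intervals.
\end{theorem}

The same works identify the limits as $t\to\infty$, without a rate. For $M=1$ the limit is $\nu_\alpha(x)=\alpha e^{-\alpha x}$, with $\alpha=1/J(0)$. For $M<1$ it is the self similar solution
\[
g(t,x)=\frac1{\sqrt{1+2t}}\,G_\alpha\Big(\frac{x}{\sqrt{1+2t}}\Big),\qquad G_\alpha(y)=\alpha e^{-\alpha y-y^2/2},
\]
where $\alpha$ is now fixed by $\int G_\alpha=M$. Lepoutre, Meunier and Muller \cite{LMM} removed the monotonicity assumption and made the three regimes quantitative. We prove their result in the following form.

\begin{theorem}\label{th:main}
Let $n$ be a weak solution of \eqref{main} on $[0,T)$.
\begin{itemize}
\item[(i)] If $M>1$, then $T<\infty$. Moreover
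\[
T\leq \frac{J(0)^2}{M^2\log M}.
\]
\item[(ii)] If $M<1$, $T=\infty$ and $J(0)<\infty$, there is $C=C(M,J(0))$ such that
\[
\|n(t)-g(t)\|_1\leq \frac{C}{\sqrt{1+2t}},\qquad t\geq0 .
\]
If also $J_2(0)<\infty$, then $\|n(t)-g(t)\|_1=O(1/t)$. Neither exponent can be improved.
\item[(iii)] If $M=1$, $T=\infty$ and $J_2(0)<\infty$, then
\[
\frac12\|n(t)-\nu_\alpha\|_1^2\leq H(n(t)|\nu_\alpha)\leq \frac{J_2(0)}{2t},\qquad t>0 .
\]
\end{itemize}
\end{theorem}

We compare this with \cite{LMM}, always referring to the arXiv version of January 2013. Corollary 3.6 there gives $T\leq \frac{J(0)^2}{M^2}\big(\frac4{M-1}+\frac23\big)$, which follows from (i) since $\frac1{\log M}\leq\frac1{M-1}+\frac12$. Theorems 5.1 and 5.5 there give $H=O(t^{-1/2})$ for a finite second moment, and $H=O(1/t)$ if the third moment stays bounded. Both follow from (iii). For $M<1$, Proposition 1.4 there states the rate $(1+2t)^{-3/2}$ under the assumptions of Theorem \ref{th:exist}. \emph{That exponent is incorrect}: a time translate of $g$ is a counterexample (Section \ref{sec:opt}). The argument of \cite{LMM} yields $(1+2t)^{-1/2}$, with a constant that is finite when the entropy and the second moment are. Part (ii) gives this rate from the first moment alone.

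The proofs in \cite{LMM} rest on a comparison with a heat equation solved by Fourier series ($M>1$), on a corrected entropy and a logarithmic Sobolev inequality for a moving Gaussian ($M\leq1$), and on the HWI inequality with bounds on $n(t,0)$ and on the moments ($M=1$). We replace them by three observations.
\begin{itemize}
\item Once $\int e^{-\lambda x}n$ is at least $1$, it grows exponentially. This gives (i).
\item Comparing a solution with its own dilations shows that, at each time, it almost solves the first order differential equation of $G_\alpha$. Integrating that equation gives (ii).
\item For $M=1$, the tail $\int_x^\infty n$ has its own relative entropy, whose dissipation dominates $H(n|\nu_\alpha)$. This gives (iii).
\end{itemize}
The second observation uses the first half of the next statement, where $N(t,x)=\int_0^xn(t,y)\,dy$. The second half is the concentration-comparison principle \cite[Proposition 1.2]{LMM}, which comes from the same computation.

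\begin{proposition}[Contraction and comparison]\label{prop:contr}
Let $n_1,n_2$ be weak solutions on $[0,T)$. If they have the same mass $M\leq1$ and finite first moments, then $\int(N_1-N_2)_+$ is non-increasing in time. For arbitrary masses, $N_1\leq N_2$ at $t=0$ implies $N_1\leq N_2$ on $[0,T)$.
\end{proposition}

The closest later work is that of Baker, Hambly and Jettkant \cite{BHJ}, who treat \eqref{main} as a reflected McKean--Vlasov equation. They prove a comparison principle, and deduce breakdown for $M>1$ from a lower bound on the local time. For $M\leq1$ they prove convergence in the Wasserstein distance $W_1$, that is, in $L^1$ for $N$ rather than for $n$.

Our tools are borrowed from other settings. Exponential moments give blow-up for integrate-and-fire models in \cite{CCP}. They are also a known tool for the supercooled Stefan problem, which $N$ solves in a moving frame, and identity \eqref{laplace} below is a form of \cite[Proposition 1.1]{BH}. Proposition \ref{prop:contr} is an instance of Kato's inequality. The idea of combining contraction with scaling is due to B\'enilan and Crandall \cite{BC}. The proof of (iii) is modelled on the $1/t$ estimate for convex gradient flows \cite{AGS}. To our knowledge, the last two ideas had not been applied to \eqref{main}. We leave open the optimal $L^1$ rate for $M=1$.

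Section \ref{sec:facts} fixes the notion of solution. Sections \ref{sec:super}, \ref{sec:sub} and \ref{sec:crit} treat in turn the supercritical, subcritical and critical masses. The proof of Theorem \ref{th:main} uses no result from the papers just cited.

\section{Weak solutions and their moments}\label{sec:facts}

Throughout, we write
\[
a(t)=n(t,0)\geq0,\qquad j=\partial_xn+an .
\]
We use the weak solutions of \cite{CHMV,LMM}, with the initial and boundary conditions written out.

\begin{definition}
A weak solution on $[0,T)$ is a family $n(t)\in L^1_+(\R_+)$ such that, for every $t<T$, we have $n\in L^\infty(0,t;L^1)$, $\partial_xn\in L^1((0,t)\times\R_+)$ and
\begin{equation}\label{weak}
\int\varphi\, n(t)=\int\varphi\, n^0-\int_0^t\!\!\int\varphi' j\qquad\text{for all }\varphi\in C^1_c([0,\infty)).
\end{equation}
\end{definition}

Thus $n(t)\in W^{1,1}(\R_+)$ for a.e.\ $t$, and $a$ and $\|j\|_1$ are locally integrable on $[0,T)$. Formula \eqref{weak} says that $\partial_tN=j$. By a cut-off, it extends to all non-negative Lipschitz $\varphi$, and $\varphi=1$ gives the conservation of mass. Time derivatives below are those of absolutely continuous functions.

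Integration by parts gives
\begin{equation}\label{flux}
\int j=(M-1)a,\qquad \int\min(x,L)\,j=a\int\min(x,L)\,n-N(t,L)\ \xrightarrow[L\to\infty]{}\ aJ-M .
\end{equation}
Take $\varphi'=1$, then $\varphi'=2\min(x,L)$ in \eqref{weak}. By monotone convergence, each of the two moments stays finite if it is initially finite, and
\begin{equation}\label{moments}
J'=(1-M)a,\qquad J_2'=2M-2aJ .
\end{equation}

\section{Contraction principle and blow-up above the critical mass}\label{sec:super}

The two parts of this section are independent.

\subsection{Proof of Proposition \ref{prop:contr}}

The difference $D=N_1-N_2$ satisfies
\[
\partial_tD=\partial_{xx}D+a_2\,\partial_xD+(a_1-a_2)n_1,\qquad D(t,0)=0,\qquad \partial_xD(t,0)=a_1-a_2 ,
\]
and each term of the equation is integrable on $(0,t)\times\R_+$. Under the first set of assumptions $D(t)\in L^1$, and for a.e.\ $t$ both $D$ and $\partial_xD$ vanish at infinity. Fix such a time, and let $(p,q)$, with $q\leq\infty$, be a component of $\{D>0\}$. Then $D(p)=D(q)=0$ and $\partial_xD(q)\leq0\leq\partial_xD(p)$, so
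\begin{equation}\label{kato}
\int_p^q(\partial_{xx}D+a_2\,\partial_xD)\,dx\leq-\partial_xD(p)\leq0 .
\end{equation}
If $a_1>a_2$, one component starts at $p=0$. Summing over the components, we get
\[
\frac d{dt}\int D_+=\int_{\{D>0\}}\partial_tD\,dx\leq-(a_1-a_2)_++M(a_1-a_2)_+\leq0 .
\]
This is the first assertion, and the only one used later.

For arbitrary masses, fix $T'<T$. By Dini's theorem there is $\lambda>0$ with $\int e^{-\lambda x}n_1\leq1$ on $[0,T']$. With the weight $e^{-\lambda x}$, the integral in \eqref{kato} is at most $-e^{-\lambda p}\partial_xD(p)+(\lambda^2+\lambda a_2)\int_p^qe^{-\lambda x}D\,dx$. The same summation gives
\[
\frac d{dt}\int e^{-\lambda x}D_+\leq(\lambda^2+\lambda a_2)\int e^{-\lambda x}D_+ ,
\]
and Gronwall's lemma concludes. \qed

\subsection{Blow-up: proof of Theorem \ref{th:main} (i)}

Let $\Phi(t)=\int e^{-\lambda x}n\leq M$. Since $M>1$, we can choose $\lambda>0$ so that $\Phi(0)\geq1$. By \eqref{weak},
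\begin{equation}\label{laplace}
\Phi'=\lambda\int e^{-\lambda x}(\partial_xn+an)=\lambda^2\Phi+\lambda a\,(\Phi-1).
\end{equation}
In particular $(\Phi-1)'\geq\lambda a(\Phi-1)$, so $\Phi\geq1$ at all times. Then $\Phi'\geq\lambda^2\Phi$, whence $e^{\lambda^2t}\leq\Phi(t)\leq M$ and $T\leq\lambda^{-2}\log M$. If $J(0)<\infty$, Jensen's inequality gives $\Phi(0)\geq Me^{-\lambda J(0)/M}$, and we may take $\lambda=M\log M/J(0)$. \qed

\section{Subcritical mass and convergence to the self similar profile}\label{sec:sub}

\subsection{Two lemmas}

The first lemma measures how far a solution is from being self similar.

\begin{lemma}[Scaling]\label{lem:scaling}
Let $n$ be a global weak solution with $M\leq1$ and $J(0)<\infty$, and let $R=2tj+xn$. For a.e.\ $t>0$,
\[
R\geq0\qquad\text{and}\qquad\int R\leq J(0).
\]
\end{lemma}

\begin{proof}
For $\mu>1$, the function $\mu\, n(\mu^2t,\mu x)$ is a weak solution of mass $M$, with primitive $N(\mu^2t,\mu x)$. Set
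\[
Q_\mu(t,x)=\frac{N(\mu^2t,\mu x)-N(t,x)}{\mu-1}.
\]
At $t=0$ it is non-negative, and its integral is $J(0)/\mu$ because $\int(M-N)=J$. Proposition \ref{prop:contr}, applied in both orders, gives $Q_\mu\geq0$ and $\int Q_\mu\leq J(0)$ at all times. As $\mu\downarrow1$, $Q_\mu$ tends in $\mathcal D'((0,\infty)^2)$ to $2t\,\partial_tN+x\,\partial_xN=R$, and both inequalities pass to the limit.
\end{proof}

The second lemma concerns the equation $G_b'+(b+y)G_b=0$ satisfied by $G_b(y)=be^{-by-y^2/2}$. Since $\int(b+y)e^{-by-y^2/2}\,dy=1$, the mass of $G_b$ is
\[
m(b)=1-\int y\,e^{-by-y^2/2}\,dy .
\]
Hence $m$ is a concave increasing bijection from $[0,\infty)$ to $[0,1)$, with $m'>0$ and $m(\alpha)=M$.

\begin{lemma}[Stability of the profile]\label{lem:ode}
Let $u\in W^{1,1}(\R_+)$ be non-negative, with mass $M<1$ and $u(0)=b$. If $r=u'+(b+y)u$ is non-negative, then
\[
\|u-G_\alpha\|_1\leq\kappa\int r,\qquad\text{where }\kappa=\frac{\sqrt{2\pi}\,M}{\alpha\, m'(\alpha)} .
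\]
\end{lemma}

\begin{proof}
By variation of constants,
\[
u(y)-G_b(y)=\int_0^ye^{-b(y-z)-(y^2-z^2)/2}\,r(z)\,dz .
\]
The kernel lies between $0$ and $e^{-(y-z)^2/2}$. Therefore $u\geq G_b$ and $0\leq m(\alpha)-m(b)\leq\sqrt{\pi/2}\int r$. As $m$ is increasing and concave,
\begin{equation}\label{balpha}
0\leq m'(\alpha)(\alpha-b)\leq\sqrt{\pi/2}\int r .
\end{equation}
Since $b\leq\alpha$, we have $u\geq G_b\geq\frac b\alpha G_\alpha$. The masses of $u$ and $G_\alpha$ being equal,
\[
\|u-G_\alpha\|_1=2\int(G_\alpha-u)_+\leq2M\Big(1-\frac b\alpha\Big)\leq\kappa\int r. \qedhere
\]
\end{proof}

\subsection{The rates: proof of the bounds in Theorem \ref{th:main} (ii)}

For a.e.\ $t$, Lemma \ref{lem:ode} applies to $u(y)=\sqrt{2t}\,n(t,\sqrt{2t}\,y)$, for which $r(y)=R(t,\sqrt{2t}\,y)$. Thus
\begin{equation}\label{rate}
\|u-G_\alpha\|_1\leq\frac\kappa{\sqrt{2t}}\int R\leq\frac{\kappa J(0)}{\sqrt{2t}} .
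\end{equation}
In the variable $y$, $g(t)$ becomes $\tilde G(y)=\mu G_\alpha(\mu y)$ with $\mu^2=2t/(1+2t)$. Differentiating in $\mu$ gives
\begin{equation}\label{dilation}
\|\mu G_\alpha(\mu\,\cdot)-G_\alpha\|_1\leq\|(yG_\alpha)'\|_1\,|\log\mu| ,
\end{equation}
which is $O(1/t)$. This proves the first bound for a.e.\ $t\geq1$. It extends to every $t\geq1$, because $n$ is weakly continuous in time by \eqref{weak} and the norm is lower semicontinuous. For $t\leq1$ the distance is at most $2M$.

Assume now that $J_2(0)<\infty$. By \eqref{flux}, $\int R=J-2t(1-M)a$ and $\int xR=J_2+2t(aJ-M)$. Eliminating $a$, we find
\begin{equation}\label{conserved}
\int xR+\frac J{1-M}\int R=J_2+\frac{J^2}{1-M}-2Mt ,
\end{equation}
and the right-hand side is constant by \eqref{moments}. As $R\geq0$, it follows that $\int R\leq C/J(t)$. Moreover $J(t)/\sqrt{2t}=\int yu$ is bounded away from zero for large $t$, since $u\to G_\alpha$ in $L^1$. So $\int R=O(t^{-1/2})$, and the first inequality in \eqref{rate} gives the rate $1/t$. \qed

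\begin{remark}
The decay $H(n|g)=O(1/t)$, which the argument of \cite[Section 4]{LMM} gives when $J_2(0)<\infty$, also follows. Indeed \eqref{conserved} shows that $\int(1+y)r=O(1/t)$. The function $v=u-G_b\geq0$ solves $v'+(b+y)v=r$, and multiplying by $y$ gives $\int y^2v\leq\int v+\int yr$. With \eqref{balpha}, this yields $\int(1+y^2)|u-\tilde G|=O(1/t)$. Finally $u\leq\alpha+\int r$ is bounded for $t\geq1$, so
\[
u\log(u/\tilde G)\leq(u-\tilde G)_+\big(1+\log(u/\tilde G)\big)\leq C(1+y^2)|u-\tilde G| .
\]
\end{remark}

\subsection{The exponents are optimal}\label{sec:opt}

The solution $n(t)=g(t+1)$ has a smooth initial datum with Gaussian decay. The two sides of \eqref{dilation} are equivalent as $\mu\to1$. Taking $\mu^2=(3+2t)/(1+2t)$, we obtain
\[
\|g(t+1)-g(t)\|_1\sim\frac{\|(yG_\alpha)'\|_1}{2t}.
\]
So the rate $1/t$ is attained, and the rate $t^{-3/2}$ fails.

Next let $n^0=M(1+\delta)(1+x)^{-2-\delta}$ with $0<\delta<1$, to which Theorem \ref{th:exist} applies. The inequality $\int R\geq0$ reads $2tJ'\leq J$. Hence $(1-M)\int_0^sa\,dt\leq J(s)\leq J(1)\sqrt s$ for $s\geq1$. The function $\varphi(x)=(1+se^{-x/\sqrt s})^{-1}$ satisfies $0\leq\varphi'\leq\varphi/\sqrt s$ and $\varphi''\geq-\varphi/s$, so
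\[
\frac d{dt}\int\varphi\,n=a\varphi'(0)+\int(\varphi''-a\varphi')\,n\geq-\Big(\frac1s+\frac a{\sqrt s}\Big)\int\varphi\,n .
\]
Therefore $\int\varphi\,n(s)\geq c\int\varphi\,n^0$, with $c>0$ independent of $s$. Now $\frac12\leq\varphi\leq1$ for $x\geq\sqrt s\log s$, while $\varphi\leq s^{-1}e^{x/\sqrt s}$ gives $\int\varphi\,g(s)=O(1/s)$. For large $s$ we conclude that
\[
\|n(s)-g(s)\|_1\geq c'\,(\sqrt s\log s)^{-1-\delta}.
\]
Since $\delta$ is arbitrary, no exponent above $1/2$ holds under the assumptions of Theorem \ref{th:exist}. This completes the proof of (ii).

\section{Critical mass and convergence to the steady state}\label{sec:crit}

Let $M=1$ and $J_2(0)<\infty$. By \eqref{flux} and \eqref{moments}, $\int j=0$ and $J\equiv1/\alpha$. Write $H(t)=H(n(t)|\nu_\alpha)$. We show that $H$ is integrable in time and non-increasing.

\begin{lemma}[Entropy of the tail]\label{lem:tail}
We have $\int_0^\infty H(t)\,dt\leq J_2(0)/2$.
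\end{lemma}

\begin{proof}
The tail $U=1-N$ satisfies $0\leq U\leq1$, $\int U=1/\alpha$ and $\int xU=J_2/2$. Consider its entropy relative to the tail of $\nu_\alpha$,
\[
E(t)=\int U\log\frac U{e^{-\alpha x}}=\int U\log U+\frac\alpha2J_2 .
\]
We have $E\geq\int(U-e^{-\alpha x})=0$ and $E(0)\leq\alpha J_2(0)/2$. Since $n=-\partial_xU$,
\begin{equation}\label{key}
\int n\log U=\int_0^1\log v\,dv=-1=\int n\log e^{-\alpha x}.
\end{equation}
We may therefore replace $e^{-\alpha x}$ by $U$ in the definition of $H$. With $\log z\leq z-1$, this gives
\begin{equation}\label{chi}
H=\int n\log\frac n{\alpha U}\leq\frac1\alpha\int\frac{n^2}U-1 ,
\end{equation}
where $0/0=0$. On the other hand, $\partial_tU=-j$, $\int j=0$ and \eqref{key} give
\begin{equation}\label{dU}
\frac d{dt}\int U\log U=-\int(\partial_xn+an)\log U=a-\int\frac{n^2}U .
\end{equation}
Adding $\frac\alpha2J_2'=\alpha-a$ removes the boundary value:
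\[
E'=\alpha-\int\frac{n^2}U\leq-\alpha H .
\]
Hence $\alpha\int_0^\infty H\,dt\leq E(0)$, as claimed.

To justify \eqref{dU} where $U$ is small, use $\beta_\eps(v)=\int_0^v\log\frac{w+\eps}{1+\eps}\,dw$. It is smooth on $[0,1]$ and $\beta_\eps'(1)=0$, so
\[
\frac d{dt}\int\beta_\eps(U)=-\beta_\eps(1)\,a-\int\frac{n^2}{U+\eps}.
\]
As $\eps\downarrow0$, $\beta_\eps(v)$ decreases to $v\log v-v$. Since $\int U$ is constant, the integrated form of \eqref{dU} follows by monotone convergence.
\end{proof}

\begin{lemma}\label{lem:mono}
The function $H$ is non-increasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
We have $H=\int n\log n+1-\log\alpha$. For smooth solutions the claim is the usual computation \cite{CHMV}:
\[
H'=-\int j\,\frac{\partial_xn}n=-\int\frac{j^2}n+a\int j=-\int\frac{j^2}n .
\]
For a weak solution we mollify it. Extend $n$ evenly and $j$ oddly, so that $\partial_tn=\partial_xj$ and $j=\partial_xn+a\sigma n$ on $\R$, with $\sigma=\operatorname{sign}x$. Let the index $\eps$ denote convolution with $e^{-|x|/\eps}/(2\eps)$. Then $n_\eps>0$ and $|\partial_x\log n_\eps|\leq1/\eps$, which allows the integration by parts. For $0<s<t$,
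\[
\Big[\int_\R n_\eps\log n_\eps\Big]_s^t=-\int_s^t\!\!\int_\R j_\eps\frac{\partial_xn_\eps}{n_\eps}\leq\int_s^ta\int_\R j_\eps\frac{(\sigma n)_\eps}{n_\eps}.
\]
The last quotient is bounded by $1$ in absolute value and tends to $\sigma$ a.e.\ on $\{n>0\}$, while $j=0$ a.e.\ on $\{n=0\}$. So the inner integral tends to $\int_\R\sigma j=0$. It is bounded by $2J(0)/s$, by Lemma \ref{lem:scaling}, so the right-hand side tends to $0$. On the left, use Jensen's inequality at time $s$, and at time $t$ the lower semicontinuity of the entropy under a bound on the first moment. This gives $H(t)\leq H(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (iii)]
By the two lemmas, $tH(t)\leq\int_0^tH(s)\,ds\leq J_2(0)/2$. The remaining bound $\|n-\nu_\alpha\|_1^2\leq2H(n|\nu_\alpha)$ is the Csisz\'ar--Kullback inequality for probability densities.
\end{proof}

\begin{remark}
Suppose that $H(0)<\infty$. By Proposition \ref{prop:contr}, $n$ is the solution of Theorem \ref{th:exist}. Then $a\|j\|_1\leq2\int(\partial_xn)^2/n$ is integrable up to $t=0$, and the proof of Lemma \ref{lem:mono} allows $s=0$. Adding $H(t)\leq H(0)$ to (iii) gives
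\[
H(t)\leq\frac{H(0)+J_2(0)/2}{1+t}.
\]
This is \cite[Theorem 5.1]{LMM} with the same constant, and with $1+t$ in place of $\sqrt{1+2t}$.
\end{remark}

\begin{remark}
The map $-\alpha^{-1}\log U$ transports $n$ monotonically to $\nu_\alpha$, and one checks that $E=\frac\alpha2W_2(n,\nu_\alpha)^2$. So $E'\leq-\alpha H$ is an evolution variational inequality in the sense of \cite{AGS}; see \cite{ENS} for the gradient structure of Fokker--Planck equations with a prescribed mean. The quantity $-\int U\log U$ is the cumulative residual entropy of \cite{RCVW}. The proof uses neither interpretation.
\end{remark}

\end{document}
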